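\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts,mathtools,enumitem,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sS}{\mathfrak{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\DHarm}{\mathrm{DH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
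\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bk}{{\bm\kappa}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Intersections of two Garsia--Haiman modules]{Kronecker products and the intersection of \\ two arbitrary Garsia--Haiman modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible representations occur in the intersection of the Garsia--Haiman modules of two arbitrary diagrams $\lambda,\mu\vdash N$. The Specht module $S^\nu$ occurs if and only if $\nu$ dominates a constituent of the Kronecker product $S^\lambda\otimes S^{\mu'}$, and in this case the intersection contains the whole permutation module $M^\nu$. If the diagrams differ in $d\ge1$ cells, the dimension of the intersection lies between $N!/(d+1)!$ and $N!/2$, and it equals $N!/2$ exactly when $d=1$. This contains the $N!/2$-conjecture together with its converse. When the differing cells are isolated, a natural part of the intersection is the space of diagonal harmonics of $\sS_d$. The proofs use a Cohen--Macaulay sheaf on the Steinberg variety of the Hilbert scheme of the plane, and Horn's inequalities.
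\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Garsia--Haiman modules of all diagrams of size $N$ are subspaces of one polynomial ring, and one wants to know how they meet. This question has been studied mainly for diagrams that are close to each other or have a special shape. In this paper we treat two arbitrary diagrams.

For a diagram $\lambda\vdash N$ put $\Delta_\lambda=\det\big(x_i^ay_i^b\big)_{1\le i\le N,\ (a,b)\in\lambda}$. The derivatives of $\Delta_\lambda$ of all orders span the Garsia--Haiman module $\GH_\lambda$~\cite{GH}. Haiman~\cite{H01} proved that it is a bigraded form of the regular representation of $\sS_N$, whose character is the modified Macdonald polynomial $\widetilde H_\lambda(X;q,t)$. For $\lambda,\mu\vdash N$ we write
\[
d=d(\lambda,\mu):=|\lambda\setminus\mu|=N-|\lambda\cap\mu| .
\]
The $\frac{N!}2$-conjecture of~\cite{GH96} says that $\dim(\GH_\lambda\cap\GH_\mu)=N!/2$ when $d=1$. Khoroshkin and Makedonskyi used fusion products to prove the lower bound~\cite{KM1}, and then the equality for two-row diagrams~\cite{KM2}. Guo, Kang, Su and Xiong~\cite{GKSX} proved the conjecture in general. They also proved the $\frac{N!}k$-conjecture and the Science Fiction formula of~\cite{BG}, which concern families of diagrams at pairwise distance $d=1$.

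For $d\ge2$ the published results that we know cover special shapes only. If $\lambda=(N)$, the intersection is a Garsia--Procesi module~\cite{GP}. The modules of hooks have a common basis (see the discussion in~\cite{KM2}), and the modules of two-row diagrams are compared in~\cite{KM2} by generators and relations.

\subsection{Products of determinants}

We first describe our tool for finding elements of an intersection. Let $\bk=(\kappa^1,\dots,\kappa^l)$ be a sequence of diagrams of total size $N$. We call $(|\kappa^1|,\dots,|\kappa^l|)$ the \emph{type} of $\bk$. Let $\Delta_\bk=\Delta_{\kappa^1}\cdots\Delta_{\kappa^l}$, where the factors are written in consecutive disjoint blocks of variables. Let $c^\lambda_\bk$ be the coefficient of $s_\lambda$ in $s_{\kappa^1}\cdots s_{\kappa^l}$.

\begin{introthm}[Theorem~\ref{thm:LR}]\label{thm:A}
The polynomial $\Delta_\bk$ belongs to $\GH_\lambda$ if and only if $c^\lambda_\bk>0$.
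\end{introthm}

\subsection{The irreducible constituents of an intersection}

Our main result says that these products account for every irreducible constituent of $\GH_\lambda\cap\GH_\mu$. We write $S^\nu$ for the Specht module, $M^\nu$ for the permutation module on the cosets of the Young subgroup $\sS_\nu$, $\nu'$ for the transposed diagram, and $\succeq$ for the dominance order.

\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:B}
For arbitrary $\lambda,\mu,\nu\vdash N$ the following conditions are equivalent.
\begin{enumerate}
\item $S^\nu$ occurs in $\GH_\lambda\cap\GH_\mu$.
\item $M^\nu$ is isomorphic to a submodule of $\GH_\lambda\cap\GH_\mu$.
\item $\GH_\lambda\cap\GH_\mu$ contains a product $\Delta_\bk$ with $\bk$ of type $\nu'$.
\item There is $\bk$ of type $\nu'$ with $c^\lambda_\bk>0$ and $c^\mu_\bk>0$.
\item $\nu\succeq\rho$ for some constituent $S^\rho$ of the Kronecker product $S^\lambda\otimes S^{\mu'}$.
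\end{enumerate}
\end{introthm}

Thus $\GH_\lambda\cap\GH_\mu$ and $S^\lambda\otimes S^{\mu'}$ have the same minimal constituents in the dominance order. For $\lambda=(N)$ the Kronecker product is $S^{\mu'}$, and we recover the constituents of the Garsia--Procesi module $M^{\mu'}$. In general there may be several minimal constituents (Example~\ref{ex:33}).

Extremal constituents of Kronecker products were studied by Dvir~\cite{Dv}, Clausen and Meier~\cite{CM} and Vallejo~\cite{Val}. Ikenmeyer, Mulmuley and Walter~\cite{IMW} used them to prove that positivity of Kronecker coefficients is NP-hard. Their result and Theorem~\ref{thm:B} imply that deciding whether $S^\nu$ occurs in $\GH_\lambda\cap\GH_\mu$ is NP-complete (Corollary~\ref{cor:NP}).

\begin{remark}
Under the Schur--Weyl duality of~\cite[\S3]{KM1}, the intersection corresponds to the largest common quotient of two iterated fusion products over $\gl_V[x,y]$. Theorem~\ref{thm:B} lists the irreducible $\gl_V$-modules $V_\nu$ in this quotient. It also shows that whenever $V_\nu$ occurs, so does the whole tensor product $S^{\nu_0}V\otimes S^{\nu_1}V\otimes\cdots$.
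\end{remark}

\subsection{The \texorpdfstring{$\frac{N!}{2}$}{N!/2}-conjecture, its converse, and diagonal harmonics}

The next theorem bounds the dimension for every pair of diagrams.

\begin{introthm}[Theorem~\ref{thm:bounds}]\label{thm:C}
Let $\lambda\ne\mu$ be diagrams of size $N$, and let $d=d(\lambda,\mu)$. Then
\[
\frac{N!}{(d+1)!}\ \le\ \dim\big(\GH_\lambda\cap\GH_\mu\big)\ \le\ \frac{N!}{2}.
\]
The lower bound is attained for all $1\le d<N$. The upper bound is attained if and only if $d=1$.
\end{introthm}

For $d=1$ the two bounds coincide, which gives a proof of the $\frac{N!}2$-conjecture independent of~\cite{GKSX}. The lower bound follows from Theorem~\ref{thm:B}. For the upper bound we show that the intersection is isotropic for the self-duality of $\GH_\lambda$, using a theorem of Boixeda Alvarez and Losev~\cite{BL}. This self-duality was also used in~\cite{GKX,KM1} to prove Butler's conjecture.

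We do not obtain a formula for all multiplicities. The following case shows what such a formula would have to contain. Let $\DHarm_d$ be the space of diagonal harmonics in the last $d$ pairs of variables.

\begin{introthm}[Theorem~\ref{thm:DH}]\label{thm:D}
Suppose that neither $\lambda\setminus\mu$ nor $\mu\setminus\lambda$ has two cells in one row or in one column. Then the elements of $\GH_\lambda\cap\GH_\mu$ which are alternating in the first $N-d$ pairs of variables form exactly the space $\Delta_{\lambda\cap\mu}\cdot\DHarm_d$.
\end{introthm}

Kim, Lee and Oh~\cite{KLO} found the character of $\DHarm_d$ inside the Science Fiction character of an intersection of $d+1$ Garsia--Haiman modules. By Theorem~\ref{thm:D}, two modules already suffice for every $d$.

\subsection{Organization of the paper}

Section~\ref{sec:procesi} states the results on Hilbert schemes that we quote. In Section~\ref{sec:collisions} we put the common quotients into a Cohen--Macaulay sheaf and prove Theorem~\ref{thm:A}. In Section~\ref{sec:two} we apply this sheaf to pairs of ideals and prove Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D}. Appendix~\ref{app:symm} contains the facts on symmetric groups used in the proofs, including Horn's inequalities.

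\section{The Procesi bundle}\label{sec:procesi}

\subsection{Definitions}

We work over $\C$.

\begin{notation}
The rows of a partition are numbered from $0$, and the diagram of $\lambda$ is $\{(a,b):0\le a<\lambda_b\}$. Put $n(\lambda)=\sum_bb\lambda_b$. Let
\[
R=\C[x,y],\qquad z_i=(x_i,y_i),\qquad A=\C[z_1,\dots,z_N]=R^{\otimes N},\qquad I_\lambda=\bigoplus_{b\ge0}x^{\lambda_b}y^b\,\C[x]\subset R .
\]
Orthogonal complements in $A$ are taken for the pairing $\langle f,g\rangle=(f(\partial)g)(0)$. The ideal $J_\lambda=\{f:f(\partial)\Delta_\lambda=0\}$ satisfies $J_\lambda^\perp=\GH_\lambda$. Representations of $\sS_N$ are self-dual, so
\begin{equation}\label{eq:dual}
\GH_\lambda\cap\GH_\mu=(J_\lambda+J_\mu)^\perp\simeq A/(J_\lambda+J_\mu)\qquad\text{as $\sS_N$-modules.}
\end{equation}
\end{notation}

The Hilbert scheme $H_N$ of ideals of colength $N$ in $R$ is smooth and irreducible of dimension $2N$~\cite{Fog}, and radical ideals are dense in it. The Hilbert--Chow morphism $\pi\colon H_N\to\Sym^N\C^2$ sends an ideal to its cycle and is projective. Its fibre $H_N^0$ over the cycle $N\cdot[0]$ is irreducible of dimension $N-1$~\cite{Bri}. The torus $T=(\C^*)^2$ acts on $H_N$, and its fixed points are the ideals $I_\lambda$. We will use Borel's fixed point theorem: a nonempty projective $T$-variety has a fixed point.

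The isospectral Hilbert scheme $X_N\subset H_N\times(\C^2)^N$ is the reduced scheme of pairs $(I,z)$ such that $z$ is an ordering of the cycle $\pi(I)$. The direct image of $\cO_{X_N}$ on $H_N$ is denoted by $\cP_N$. It is a quotient algebra of $A\otimes\cO_{H_N}$, so its fibre at $I$ has the form $A/J_I$. The zeros of $J_I$ are the orderings of $\pi(I)$.

\subsection{Known results}

\begin{theorem}[Haiman~\cite{H01}]\label{thm:Haiman}
The variety $X_N$ is irreducible, normal and Cohen--Macaulay. The sheaf $\cP_N$ is a vector bundle whose fibres carry the regular representation of $\sS_N$. One has $J_{I_\lambda}=J_\lambda$, and the bigraded character of $A/J_\lambda$ is $\widetilde H_\lambda(X;q,t)$, where $q$ and $t$ record the degrees in $x$ and $y$.
\end{theorem}

We record three standard consequences. First, if $I$ is radical, then $J_I$ has colength $N!$ and $N!$ distinct zeros, so $J_I$ is radical. Second,
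\begin{equation}\label{eq:IinJ}
f(z_i)\in J_I\qquad\text{for all }f\in I,\ 1\le i\le N .
\end{equation}
Indeed, the map $f\mapsto f(z_i)$ from the universal ideal to the vector bundle $\cP_N$ vanishes over the dense set of radical ideals, hence everywhere.

Third, let $\cO(1)$ be the sign component of $\cP_N$. Multiplication followed by projection to this component is a perfect pairing
\begin{equation}\label{eq:pairing}
\cP_N\otimes\cP_N\to\cO(1).
\end{equation}
At $I_\lambda$ this is the pairing $(f,g)\mapsto\langle fg,\Delta_\lambda\rangle$, which is perfect by the definition of $J_\lambda$. The degeneracy locus is closed and $T$-stable, and the closure of every $T$-orbit in $H_N$ contains a monomial ideal. So the degeneracy locus is empty.

The next two theorems are used only for Theorem~\ref{thm:D} and for the upper bound in Theorem~\ref{thm:C}, respectively. A polynomial in $z_1,\dots,z_d$ is a \emph{diagonal harmonic} if it is killed by all the operators $\sum_i\partial_{x_i}^r\partial_{y_i}^s$ with $r+s>0$.

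\begin{theorem}[Haiman~\cite{H98,H02}]\label{thm:Haiman-DH}
The space of diagonal harmonics is $\DHarm_d=\sum_{K\in H^0_d}J_K^\perp$. Its dimension is $(d+1)^{d-1}$, and its sign component has dimension $\frac1{d+1}\binom{2d}d$.
\end{theorem}

The first assertion combines two facts: the fibre $H_d^0$ is reduced~\cite{H98}, and the ring of diagonal coinvariants maps isomorphically onto $\Gamma(H_d^0,\cP_d)$~\cite[Theorem~2.2]{H02}.

\begin{theorem}[Boixeda Alvarez--Losev~{\cite[\S7]{BL}}]\label{thm:BL}
The natural map $A\otimes A\to\Gamma(H_N,\cP_N\otimes\cP_N)$ is surjective.
\end{theorem}

Equivalently, $\sS_N$ acts trivially on $\Gamma(H_N,\cP_N\otimes\cP_N)\otimes_A\C$, where both $A$ and $\sS_N$ act through the second factor. The equivalence follows from the graded Nakayama lemma, because the invariants of this action on $\Gamma(H_N,\cP_N\otimes\cP_N)$ are $\Gamma(H_N,\cP_N)=A$.

\section{Common quotients and collisions}\label{sec:collisions}

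\subsection{The sheaf of common quotients}

Fix a composition $\sigma=(\sigma_1,\dots,\sigma_l)$ of $N$, and divide $z_1,\dots,z_N$ into consecutive blocks of these sizes. Put
\[
H_\sigma=\prod_iH_{\sigma_i},\qquad X_\sigma=\prod_iX_{\sigma_i},\qquad \cP_\sigma=\cP_{\sigma_1}\boxtimes\dots\boxtimes\cP_{\sigma_l}.
\]
For $\bI=(I_1,\dots,I_l)\in H_\sigma$ put $\pi(\bI)=\sum_i\pi(I_i)$. The fibre of $\cP_\sigma$ at $\bI$ is $A/J_\bI$, where $J_\bI$ is generated by the ideals $J_{I_i}$ written in the corresponding blocks. This fibre is the regular representation of $\sS_\sigma$.

\begin{definition}
Let $\cF_\sigma$ be the direct image on $H_N\times H_\sigma$ of the structure sheaf of the scheme-theoretic fibre product $X_N\times_{(\C^2)^N}X_\sigma$.
\end{definition}

The group $\sS_\sigma$ acts on $\cF_\sigma$, and the fibre of $\cF_\sigma$ at $(I,\bI)$ is the common quotient
\[
(A/J_I)\otimes_A(A/J_\bI)=A/(J_I+J_\bI).
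\]
The support of $\cF_\sigma$ is $\cZ_\sigma=\{(I,\bI):\pi(I)=\pi(\bI)\}$. We call a point of $\cZ_\sigma$ \emph{transversal} if the supports of $I_1,\dots,I_l$ are pairwise disjoint and all the ideals $I+I_i$ are radical. The \emph{type} of a cycle is the partition formed by its multiplicities.

\begin{lemma}\label{lem:transversal}
\begin{enumerate}
\item $\dim\cZ_\sigma=2N$, and the non-transversal points form a set of smaller dimension.
\item Let $(I,\bI)$ be transversal, and let $\rho$ be the type of $\pi(I)$. Then $A/(J_I+J_\bI)$ is the space of functions on one $\sS_\sigma$-orbit, whose stabilizer is conjugate to $\sS_\rho$ in $\sS_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the map $\cZ_\sigma\to\prod_i\Sym^{\sigma_i}\C^2$. A point of the target is given by distinct points $p_1,\dots,p_k\in\C^2$ and the multiplicities $m_{ji}\ge0$ of $p_j$ in the $i$-th cycle. Put $m_j=\sum_im_{ji}>0$, and let $n_j$ be the number of $i$ with $m_{ji}>0$. For a fixed matrix $(m_{ji})$ these points form a set of dimension $2k$. The fibre over each of them is isomorphic to
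\[
\prod_j\Big(H^0_{m_j}\times\prod_{i:\,m_{ji}>0}H^0_{m_{ji}}\Big),
\]
which is irreducible of dimension $\sum_j(2m_j-1-n_j)$. So the corresponding part of $\cZ_\sigma$ has dimension $2N-\sum_j(n_j-1)$. This is less than $2N$ unless all $n_j$ equal $1$, that is, unless the supports are disjoint.

If the supports are disjoint, transversality is an open condition on the fibre. It is not empty, because $(y,x^m)+(x,y^m)=(x,y)$. Hence the non-transversal points form a proper closed subset of each such fibre.

(2) By~\eqref{eq:IinJ}, the algebra $A/(J_I+J_\bI)$ is a quotient of $\bigotimes_i\big(R/(I+I_i)\big)^{\otimes\sigma_i}$. The latter is a product of copies of $\C$, so $A/(J_I+J_\bI)$ is reduced. Its points are those $z$ whose $i$-th block is an ordering of $\pi(I_i)$ for every $i$. They form one $\sS_\sigma$-orbit. Equal entries of such a $z$ lie in the same block, so its stabilizers in $\sS_\sigma$ and in $\sS_N$ coincide.
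\end{proof}

Let $\cK_\sigma=(\cP_N\boxtimes\cP_\sigma)\otimes\bigwedge^\bullet(\C^N\oplus\C^N)$ be the Koszul complex of the $2N$ elements $x_i\otimes1-1\otimes x_i$ and $y_i\otimes1-1\otimes y_i$. It is an $\sS_\sigma\times T$-equivariant complex of vector bundles on $H_N\times H_\sigma$.

\begin{proposition}\label{prop:CM}
\begin{enumerate}
\item The complex $\cK_\sigma$ is a resolution of $\cF_\sigma$.
\item Let $W$ be an irreducible representation of $\sS_\sigma$. The set of points $(I,\bI)$ such that $W$ occurs in $A/(J_I+J_\bI)$ is closed, and its transversal points are dense in it.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:Haiman}, $X_N\times X_\sigma$ is Cohen--Macaulay of pure dimension $4N$. The $2N$ elements above cut out the subscheme $Y=X_N\times_{(\C^2)^N}X_\sigma$. It is finite over its image $\cZ_\sigma$, so $\dim Y=2N$ by Lemma~\ref{lem:transversal}(1). Hence the elements form a regular sequence at every point of $Y$, and $Y$ is Cohen--Macaulay of pure dimension $2N$. Direct image under a finite morphism is exact, which gives (1).

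It also follows that every associated point of $\cF_\sigma$ has closure of dimension $2N$. The same is then true for its direct summand $\Hom_{\sS_\sigma}(W,\cF_\sigma)$. The set in (2) is the support of this summand. So it is closed and all its irreducible components have dimension $2N$. By Lemma~\ref{lem:transversal}(1), transversal points are dense in each component.
\end{proof}

\subsection{Collisions}

\begin{definition}
Let $U_\sigma\subset H_N\times H_\sigma$ be the closure of the set of points $(I_1\cap\dots\cap I_l,\ \bI)$, where the $I_i$ are radical and have pairwise disjoint supports. If $(I,\bI)\in U_\sigma$, we call $I$ a \emph{collision} of $I_1,\dots,I_l$.
\end{definition}

The variety $U_\sigma$ is irreducible, being the closure of the graph of a morphism defined on an open subset of $H_\sigma$. The term is borrowed from work on limits of fat points, such as~\cite{Ev}. Here the colliding schemes are themselves allowed to vary.

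\begin{proposition}\label{prop:collision}
For $(I,\bI)\in H_N\times H_\sigma$ the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(I,\bI)\in U_\sigma$;
\item $J_I\subset J_\bI$;
\item the sign representation of $\sS_\sigma$ occurs in $A/(J_I+J_\bI)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By definition, $U_\sigma$ is the closure of the set of transversal points whose cycle has type $(1^N)$. Condition (ii) says that the fibre of $\cF_\sigma$ has the largest possible dimension $|\sS_\sigma|$. This is a closed condition, and it holds at those points by Lemma~\ref{lem:transversal}(2). So (i) implies (ii).

Condition (ii) implies (iii) because $A/J_\bI$ is the regular representation.

At a transversal point whose cycle has type $\rho\ne(1^N)$, the stabilizer in Lemma~\ref{lem:transversal}(2) contains a transposition, so the sign representation does not occur. Hence (iii) implies (i) by Proposition~\ref{prop:CM}(2).
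\end{proof}

\subsection{Exterior powers of ideals}

Fix $r\ge1$ and put $\Lambda_r=\C[y_1,\dots,y_r]^{\sS_r}$. Let $k$ be $\C$ or $\C[[\eps]]$. The map
\[
\phi\colon\textstyle\bigwedge^r_{k[x]}k[x,y]\longrightarrow k[x]\otimes_\C\Lambda_r,\qquad
f_1\wedge\dots\wedge f_r\longmapsto\dfrac{\det\big(f_a(x,y_b)\big)_{a,b=1}^r}{\det\big(y_b^{r-a}\big)_{a,b=1}^r},
\]
is an isomorphism of $k[x]$-modules. For a partition $\gamma$ with at most $r$ parts, it sends $y^{\gamma_0+r-1}\wedge\dots\wedge y^{\gamma_{r-1}}$ to the Schur polynomial $s_\gamma$.

For an ideal $I\subset k[x,y]$ let $E_r(I)$ be the image of $\bigwedge^r_{k[x]}I$ under $\phi$. We have
\[
(y_1^n+\dots+y_r^n)\,\phi(f_1\wedge\dots\wedge f_r)=\sum_a\phi(f_1\wedge\dots\wedge y^nf_a\wedge\dots\wedge f_r),
\]
and power sums generate $\Lambda_r$. So $E_r(I)$ is an ideal of $k[x]\otimes\Lambda_r$. For a monomial ideal,
\begin{equation}\label{eq:Er-monomial}
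E_r(I_\lambda)=\bigoplus_\gamma x^{\lambda[\gamma]}s_\gamma\,\C[x],\qquad\text{where}\quad \lambda[\gamma]:=\sum_{i=0}^{r-1}\lambda_{\gamma_i+r-1-i}.
\end{equation}

\begin{proposition}\label{prop:Er}
If $I$ is a collision of $I_1$ and $I_2$, then $E_r(I_1)\,E_r(I_2)\subset E_r(I)$.
\end{proposition}
\begin{proof}
Put $k=\C[[\eps]]$. Since $U_\sigma$ is irreducible, there is a morphism $\operatorname{Spec}k\to U_\sigma$ which sends the closed point to $(I,I_1,I_2)$ and the generic point into the dense open set where the $N$ points have distinct $x$-coordinates. It gives ideals $\cI,\cI_1,\cI_2\subset k[x,y]$ whose quotients are free $k$-modules of finite rank. They satisfy $\cI/\eps\cI=I$ and $\cI_i/\eps\cI_i=I_i$.

After inverting $\eps$ we have $\cI=\cI_1\cap\cI_2$. Since $k[x,y]/\cI$ has no $\eps$-torsion, it follows that $\cI_1\cI_2\subset\cI$. Let $\chi_i\in k[x]$ be the characteristic polynomial of $x$ on $k[x,y]/\cI_i$. Then $\chi_i\in\cI_i$, so $\chi_2\cI_1\subset\cI$ and $\chi_1\cI_2\subset\cI$. Therefore
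\[
\chi_2^r\,E_r(\cI_1)\subset E_r(\cI),\qquad\chi_1^r\,E_r(\cI_2)\subset E_r(\cI).
\]
Take $g_i\in E_r(\cI_i)$ and put $g=g_1g_2$. Then $g$ lies in both ideals $E_r(\cI_i)$, so $\chi_1^rg$ and $\chi_2^rg$ lie in $E_r(\cI)$. The polynomials $\chi_1,\chi_2$ are coprime over $\C((\eps))$, so the ideal $(\chi_1^r,\chi_2^r)\subset k[x]$ contains a power of $\eps$. Thus $\eps^ng\in E_r(\cI)$ for some $n$.

We claim that $\eps h\in E_r(\cI)$ implies $h\in E_r(\cI)$. Write $\eps h=\phi(u)$ with $u\in\bigwedge^r_{k[x]}\cI$. Exterior powers commute with base change, so the reduction of $u$ modulo $\eps$ is an element of $\bigwedge^r_{\C[x]}I$. Its image in $\bigwedge^r_{\C[x]}R$ is zero. The map between these two exterior powers is injective, because $I\subset R$ are free modules over the domain $\C[x]$. Hence $u=\eps u'$ and $h=\phi(u')$, which proves the claim.

Consequently $g\in E_r(\cI)$. Reduction modulo $\eps$ maps $E_r(\cI)$ onto $E_r(I)$ and $E_r(\cI_i)$ onto $E_r(I_i)$. The proposition follows.
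\end{proof}

\subsection{The Littlewood--Richardson criterion}

\begin{theorem}\label{thm:LR}
Let $\lambda\vdash N$, let $\bk$ have type $\sigma$, and put $\bI_\bk=(I_{\kappa^1},\dots,I_{\kappa^l})$. The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c^\lambda_\bk>0$;
\item $\Delta_\bk\in\GH_\lambda$;
\item $(I_\lambda,\bI_\bk)\in U_\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
The ideal $J_\bk:=J_{\bI_\bk}$ is the annihilator of $\Delta_\bk$. So (ii) says that $J_\lambda\subset J_\bk$, which is equivalent to (iii) by Proposition~\ref{prop:collision}.

\smallskip
(i)$\Rightarrow$(iii). The fibre of $\cK_\sigma$ at $(I_\lambda,\bI_\bk)$ is the bigraded complex
\[
(A/J_\lambda)\otimes(A/J_\bk)\otimes\textstyle\bigwedge^\bullet(\C^N\oplus\C^N).
\]
We compute the alternating graded trace of $w\in\sS_\sigma$ on it at $t=q^{-1}$. By~\eqref{eq:trace}, the first two factors contribute
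\[
\frac{u_\lambda\,\chi^\lambda(w)}{\det(1-qw)}\qquad\text{and}\qquad\frac{u_\bk\,\chi^\bk(w)}{\det(1-qw)} .
\]
Here $\chi^\bk$ is the character of $S^{\kappa^1}\boxtimes\dots\boxtimes S^{\kappa^l}$, the determinants are taken on $\C^N$, and $u_\lambda$ and $u_\bk=\prod_iu_{\kappa^i}$ are nonzero and independent of $w$. The third factor contributes
\[
\det(1-qw)\det(1-q^{-1}w)=(-q)^{-N}\sgn(w)\det(1-qw)^2 .
\]
The determinants cancel. So the sign component of the fibre has graded Euler characteristic $(-q)^{-N}u_\lambda u_\bk\,c^\lambda_\bk$, which is nonzero.

Suppose that the sign representation does not occur in $A/(J_\lambda+J_\bk)$. Then the sign component of $\cF_\sigma$ vanishes near our point. By Proposition~\ref{prop:CM}(1), the sign component of $\cK_\sigma$ is there a bounded exact complex of vector bundles. Its fibre is then exact, a contradiction. So the sign representation occurs, and Proposition~\ref{prop:collision} gives (iii).

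\smallskip
(iii)$\Rightarrow$(i). For $l=1$ the variety $U_\sigma$ is the diagonal, and there is nothing to prove.

Let $l=2$ and $\bk=(\alpha,\beta)$. For partitions $\xi,\zeta$ with at most $r$ parts, Proposition~\ref{prop:Er} and~\eqref{eq:Er-monomial} give
\[
x^{\alpha[\xi]+\beta[\zeta]}\,s_\xi s_\zeta\in E_r(I_\lambda).
\]
Expand $s_\xi s_\zeta$ in Schur polynomials and use~\eqref{eq:Er-monomial} again. We get $\lambda[\gamma]\le\alpha[\xi]+\beta[\zeta]$ for every $\gamma$ with at most $r$ parts and $c^\gamma_{\xi\zeta}>0$. These are Horn's inequalities, so $c^\lambda_{\alpha\beta}>0$ by Theorem~\ref{thm:Horn}.

For $l>2$ we use induction. Let $\widetilde U\subset H_N\times H_{N-\sigma_l}\times H_\sigma$ be the closure of the set of points
\[
(I_1\cap\dots\cap I_l,\ \ I_1\cap\dots\cap I_{l-1},\ \ \bI),
\]
where the $I_i$ are radical with disjoint supports. On $\widetilde U$ the cycle of the middle ideal is determined by $\bI$. So the projection $\widetilde U\to U_\sigma$ is projective, and hence surjective. Its fibre over $(I_\lambda,\bI_\bk)$ contains a $T$-fixed point $(I_\lambda,I_\eta,\bI_\bk)$. Then $I_\eta$ is a collision of $I_{\kappa^1},\dots,I_{\kappa^{l-1}}$, and $I_\lambda$ is a collision of $I_\eta$ and $I_{\kappa^l}$. Therefore
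\[
c^\lambda_\bk\ \ge\ c^\lambda_{\eta,\kappa^l}\;c^\eta_{\kappa^1,\dots,\kappa^{l-1}}\ >\ 0.\qedhere
\]
\end{proof}

\section{The intersection of two Garsia--Haiman modules}\label{sec:two}

\subsection{Overview}

We now use the sheaf $\cF_{(N)}$ on $H_N\times H_N$. Its fibre at $(I,I')$ is
\[
C(I,I'):=A/(J_I+J_{I'}),
\]
and its support is the Steinberg variety $\{(I,I'):\pi(I)=\pi(I')\}$. For $\rho\vdash N$ let $Z_\rho$ be the closure of the set of pairs $(I,I')$ which have the same cycle, of type $\rho$.

We first show that the constituents of $C(I,I')$ are determined by the varieties $Z_\rho$ passing through $(I,I')$. We then express this information through collisions. For monomial ideals, Theorem~\ref{thm:LR} turns it into Theorem~\ref{thm:B}.

\subsection{Pairs of arbitrary ideals}

\begin{theorem}\label{thm:ideals}
Let $I,I'\in H_N$, $\nu\vdash N$ and $\sigma=\nu'$. The following conditions are equivalent:
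\begin{enumerate}[label=\textup{(\alph*)}]
\item $S^\nu$ occurs in $C(I,I')$;
\item $C(I,I')$ contains a nonzero $\sS_\sigma$-alternating vector;
\item $(I,I')\in Z_\rho$ for some $\rho\preceq\nu$;
\item $M^\nu$ is isomorphic to a submodule of $C(I,I')$;
\item there is $\bI\in H_\sigma$ such that both $(I,\bI)$ and $(I',\bI)$ lie in $U_\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the facts \ref{S1}--\ref{S3} of Appendix~\ref{app:symm}. The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) follow from~\ref{S1}.

(b)$\Rightarrow$(c). By~\ref{S1}, some $S^\tau$ with $\tau\preceq\nu$ occurs in $C(I,I')$. By Proposition~\ref{prop:CM}(2), the pair $(I,I')$ lies in the closure of the set of transversal pairs at which $S^\tau$ occurs. At a transversal pair whose cycle has type $\rho$, the fibre is $M^\rho$ by Lemma~\ref{lem:transversal}(2). It contains $S^\tau$ only if $\rho\preceq\tau$. Hence $(I,I')\in\bigcup_{\rho\preceq\tau}Z_\rho$.

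(c)$\Rightarrow$(d). If two ideals have the same cycle of type $\rho$, their common quotient surjects onto the space of functions on the orderings of this cycle. That space is $M^\rho$. The multiplicity of each irreducible representation in the fibres of $\cF_{(N)}$ is upper semicontinuous. So $M^\rho$ embeds into the fibre at every point of $Z_\rho$. By~\ref{S2}, $M^\nu$ embeds into $M^\rho$.

(c)$\Rightarrow$(e). The triples $(I,I',\bI)$ as in (e) form a closed set, on which $\pi(\bI)=\pi(I)$. The map $\pi\colon H_\sigma\to\Sym^N\C^2$ is proper, so the pairs satisfying (e) also form a closed set. We may therefore assume that $\pi(I)=\pi(I')=\sum_j\rho_j[p_j]$ with distinct points $p_j$.

By~\ref{S3} there are subsets $B_1,\dots,B_l$ of $\{p_j\}$ such that $|B_i|=\sigma_i$ and each $p_j$ lies in exactly $\rho_j$ of them. Let $I_i$ be the radical ideal of $B_i$. Then $J_\bI$ is radical. Each of its zeros is an ordering of $\pi(I)$, hence a zero of both $J_I$ and $J_{I'}$. So $J_I+J_{I'}\subset J_\bI$, and (e) follows from Proposition~\ref{prop:collision}.

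(e)$\Rightarrow$(b). By Proposition~\ref{prop:collision}, $C(I,I')$ surjects onto $A/J_\bI$, which is the regular representation of $\sS_\sigma$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For all $\lambda,\mu,\nu\vdash N$, conditions \textup{(1)--(5)} of Theorem~\ref{thm:B} are equivalent. They hold if and only if $(I_\lambda,I_\mu)\in Z_\rho$ for some $\rho\preceq\nu$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:ideals} to $I=I_\lambda$ and $I'=I_\mu$. By~\eqref{eq:dual}, its conditions (a) and (d) are (1) and (2).

The points $\bI$ as in (e) form a closed $T$-stable subset of the projective variety $\prod_iH^0_{\sigma_i}$. If this subset is nonempty, it contains a fixed point $\bI_\bk$. So (e) holds if and only if $(I_\lambda,\bI_\bk)$ and $(I_\mu,\bI_\bk)$ lie in $U_\sigma$ for some $\bk$ of type $\nu'$. By Theorem~\ref{thm:LR}, this is equivalent both to (3) and to (4). Finally, (4) and (5) are equivalent by Lemma~\ref{lem:Kronecker}.
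\end{proof}

Condition (4) forces $\kappa^1\subset\lambda\cap\mu$, and it holds for $\bk=(\lambda\cap\mu,(1),\dots,(1))$. So the largest number of rows of a constituent of $\GH_\lambda\cap\GH_\mu$ is exactly $|\lambda\cap\mu|$. This matches the theorem of~\cite{Dv,CM} on Kronecker products.

\begin{example}\label{ex:33}
Let $\lambda=(3,3)$ and $\mu=(2,2,2)$. Then
\[
S^\lambda\otimes S^{\mu'}\simeq S^{(6)}\oplus S^{(4,2)}\oplus S^{(3,1,1,1)}\oplus S^{(2,2,2)}.
\]
There are two minimal constituents, $(3,1,1,1)$ and $(2,2,2)$. They correspond to the polynomials
\[
\Delta_{(2,2)}(z_1,\dots,z_4)\qquad\text{and}\qquad\Delta_{(2,1)}(z_1,z_2,z_3)\,\Delta_{(2,1)}(z_4,z_5,z_6)
\]
in $\GH_\lambda\cap\GH_\mu$. In particular, this intersection is not isomorphic to any $M^\rho$.
\end{example}

\begin{remark}
For three diagrams the constituents need not be closed upwards in the dominance order. The intersection $\GH_{(3,1)}\cap\GH_{(2,2)}\cap\GH_{(2,1,1)}$ contains $\Delta_{(2,1)}$, and hence $S^{(2,1,1)}$. It does not contain $S^{(2,2)}$, whose graded multiplicities in the three modules are $q^2+qt$, $q^2+t^2$ and $qt+t^2$.
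\end{remark}

\begin{corollary}\label{cor:NP}
The problem of deciding whether $S^\nu$ occurs in $\GH_\lambda\cap\GH_\mu$, with the partitions given in unary, is NP-complete.
\end{corollary}
\begin{proof}
Condition (4) is certified by $\bk$ and two sequences of Littlewood--Richardson tableaux. So the problem is in NP.

Let $g(\lambda,\mu,\nu)$ be the multiplicity of $S^\nu$ in $S^\lambda\otimes S^\mu$. Let $p(\lambda,\mu,\nu)$ be the number of subsets of $\mathbb Z_{\ge0}^3$ whose marginals are $\lambda',\mu',\nu'$. In~\cite[\S\S2--3]{IMW} a class of triples, called simplex-like, is constructed on which $g=p$ and on which it is NP-hard to decide whether $p>0$.

The number $p$ is a weight multiplicity in the $N$-th exterior power of a triple tensor product. In terms of Kostka numbers,
\[
p(\lambda,\mu,\nu)=\sum_{\alpha,\beta,\rho}g(\alpha,\beta,\rho)\,K_{\alpha'\lambda'}K_{\beta'\mu'}K_{\rho'\nu'} .
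\]
So $p(\lambda,\mu,\nu)>0$ whenever $g(\lambda,\mu,\rho)>0$ for some $\rho\preceq\nu$. On simplex-like triples the converse holds with $\rho=\nu$. By Theorem~\ref{thm:main}, for such triples $p(\lambda,\mu,\nu)>0$ if and only if $S^\nu$ occurs in $\GH_\lambda\cap\GH_{\mu'}$.
\end{proof}

\subsection{Bounds for the dimension}

\begin{theorem}\label{thm:bounds}
Let $\lambda\ne\mu$ be diagrams of size $N$. Put $d=d(\lambda,\mu)$ and $G=\GH_\lambda\cap\GH_\mu$.
\begin{enumerate}
\item $G$ contains a copy of $M^{(d+1,1^{N-d-1})}$, so $\dim G\ge N!/(d+1)!$. Equality holds for $\lambda=(N)$, $\mu=(N-d,1^d)$.
\item $G\oplus(G\otimes\sgn)$ embeds into the regular representation, so $\dim G\le N!/2$.
\item $\dim G=N!/2$ if and only if $d=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply Theorem~\ref{thm:main} to $\bk=(\lambda\cap\mu,(1),\dots,(1))$, which has type $(N-d,1^d)$. The module $\GH_{(N)}$ consists of all harmonic polynomials in $x_1,\dots,x_N$. So for $\lambda=(N)$ the intersection is the component of $y$-degree zero of $\GH_\mu$. This component has character $\widetilde H_\mu(X;q,0)$ and is isomorphic to $M^{\mu'}$~\cite{GP}. This gives the equality.

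(2) The pairing~\eqref{eq:pairing} identifies $\cP_N\otimes\cP_N$ with $\mathcal End(\cP_N)\otimes\cO(1)$. So the identity endomorphism gives an equivariant map
\[
c\colon\cO(1)\to\cP_N\otimes\cP_N,
\]
which sends every nonzero vector of a fibre to a nondegenerate tensor.

The alternating polynomial $\Delta_\lambda\in A$ defines a section of $\cO(1)$. This section is nonzero at $I_\lambda$, because $\langle\Delta_\lambda,\Delta_\lambda\rangle>0$. It vanishes at $I_\mu$: for a cell $(a,b)\in\lambda\setminus\mu$, every term of $\Delta_\lambda$ is divisible by some $x_i^ay_i^b$, and $x_i^ay_i^b\in J_\mu$ by~\eqref{eq:IinJ}.

By Theorem~\ref{thm:BL}, the section $c(\Delta_\lambda)$ is the image of an element $\Omega=\sum_kf_k\otimes g_k\in A\otimes A$. Define a bilinear form on $A$ by
\[
\omega(u,v)=\sum_k\langle f_k,u\rangle\langle g_k,v\rangle .
\]
The restriction of $\omega$ to $\GH_\lambda=(A/J_\lambda)^*$ is the value of $c(\Delta_\lambda)$ at $I_\lambda$. So it is nondegenerate and transforms by the sign character. The restriction of $\omega$ to $\GH_\mu$ is the value of $c(\Delta_\lambda)$ at $I_\mu$, which is zero.

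Hence $G$ is isotropic in $\GH_\lambda$. It follows that the surjection $\GH_\lambda\to G^*\otimes\sgn$ given by $\omega$ vanishes on $G$. Since $\GH_\lambda$ is the regular representation, this proves (2).

(3) For $d=1$ the bounds in (1) and (2) coincide. Conversely, let $\dim G=N!/2$. By (2), $G\oplus(G\otimes\sgn)$ is the regular representation. So the multiplicities $a$ and $b$ of $S^{(N-1,1)}$ and $S^{(2,1^{N-2})}$ in $G$ satisfy $a+b=N-1$.

The trivial representation occurs once in $G$. So $a+1$ is the dimension of the space of $\sS_{N-1}$-invariants in $A/(J_\lambda+J_\mu)$. The algebra $A^{\sS_{N-1}}$ is generated by $x_N,y_N$ and the sums $\sum_{i=1}^Nx_i^ry_i^s$ with $r+s>0$, and these sums lie in $J_\lambda$. By~\eqref{eq:IinJ} we obtain
\[
a+1\le\dim R/(I_\lambda+I_\mu)=N-d .
\]
Thus $b\ge d\ge1$, and $G$ has a constituent with $N-1$ rows. By Theorem~\ref{thm:main}, $|\lambda\cap\mu|\ge N-1$, that is, $d=1$.
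\end{proof}

\subsection{Diagonal harmonics}

Put $\eta=\lambda\cap\mu$ and $m=|\eta|=N-d$. We write $\Delta_\eta$ in the variables $z_1,\dots,z_m$ and $\DHarm_d$ in the variables $z_{m+1},\dots,z_N$.

\begin{theorem}\label{thm:DH}
Let $G^{\mathrm{alt}}$ be the space of elements of $\GH_\lambda\cap\GH_\mu$ which are alternating in $z_1,\dots,z_m$.
\begin{enumerate}
\item For all $\lambda$ and $\mu$ we have $G^{\mathrm{alt}}\subset\Delta_\eta\cdot\DHarm_d$.
\item Suppose that neither $\lambda\setminus\mu$ nor $\mu\setminus\lambda$ has two cells in one row or in one column. Then $G^{\mathrm{alt}}=\Delta_\eta\cdot\DHarm_d$. In particular $\dim G^{\mathrm{alt}}=(d+1)^{d-1}$, and the multiplicity of $S^{(2^d,1^{m-d})}$ in $\GH_\lambda\cap\GH_\mu$ is the Catalan number $\frac1{d+1}\binom{2d}{d}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) An element $f$ of the intersection is a combination of monomials $\prod_ix_i^{a_i}y_i^{b_i}$ with all $(a_i,b_i)\in\eta$. If $f$ is alternating in $m=|\eta|$ pairs of variables, it therefore has the form $\Delta_\eta\cdot g(z_{m+1},\dots,z_N)$. For $r+s>0$ the operator $\sum_{i=1}^N\partial_{x_i}^r\partial_{y_i}^s$ kills both $f$ and $\Delta_\eta$. Hence it kills $g$.

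(2) We use the grid deformation of a diagram, as in~\cite{GH96}. Let $\mathbb A$ be the affine space with coordinates $\alpha_0,\dots,\alpha_{N-1},\beta_0,\dots,\beta_{N-1}$, and put $\alpha_i=\beta_i=0$ for $i\ge N$. The polynomials
\[
\prod_{i<a}(x-\alpha_i)\prod_{j<b}(y-\beta_j),\qquad a,b\ge0,
\]
form a basis of $R$. Those with $(a,b)\notin\lambda$ span an ideal $I_\lambda(\alpha,\beta)$. This defines a morphism $\mathbb A\to H_N$ with $I_\lambda(0,0)=I_\lambda$. For general $(\alpha,\beta)$ it gives the radical ideal of the points $(\alpha_a,\beta_b)$, $(a,b)\in\lambda$. Define $I_\eta(\alpha,\beta)$ in the same way.

Consider the map $\mathbb A\to(\C^2)^d$ which lists the points $(\alpha_a,\beta_b)$ for $(a,b)\in\lambda\setminus\eta$. These cells lie in distinct rows and distinct columns, so the map is a coordinate projection. Hence $\mathbb A\times_{(\C^2)^d}X_d$ is the product of $X_d$ and an affine space, and it is irreducible. Consider the morphism
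\[
\mathbb A\times_{(\C^2)^d}X_d\to H_N\times H_m\times H_d,\qquad(\alpha,\beta,K)\mapsto\big(I_\lambda(\alpha,\beta),\,I_\eta(\alpha,\beta),\,K\big).
\]
It sends a dense open subset into $U_{(m,d)}$, so its whole image lies in $U_{(m,d)}$.

Taking $\alpha=\beta=0$, we see that $I_\lambda$ is a collision of $I_\eta$ and $K$ for every $K\in H^0_d$. By Proposition~\ref{prop:collision}, $\Delta_\eta\cdot J_K^\perp\subset\GH_\lambda$ for all these $K$. Theorem~\ref{thm:Haiman-DH} now gives $\Delta_\eta\cdot\DHarm_d\subset\GH_\lambda$. The same argument applies to $\mu$, so $G^{\mathrm{alt}}=\Delta_\eta\cdot\DHarm_d$.

The diagram $\eta$ has at least $2d$ outer corners, so $m\ge d$. Every constituent of the intersection has at most $m$ rows. By~\ref{S1}, the only such Specht module with an $\sS_m\times\sS_d$-alternating vector is $S^{(2^d,1^{m-d})}$, and this vector is unique up to a scalar. So the multiplicity of this module equals the dimension of the sign component of $\DHarm_d$.
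\end{proof}

\appendix

\section{Representations of symmetric groups}\label{app:symm}

\subsection{The dominance order}

The following facts are classical; see~\cite[Chapter~I, \S\S6--7]{Mac}. All partitions have size $N$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $S^\tau$ occurs in $M^\rho$ if and only if $\tau\succeq\rho$. The module $S^\tau$ contains a nonzero $\sS_{\nu'}$-alternating vector if and only if $\tau\preceq\nu$. For $\tau=\nu$ this vector is unique up to a scalar.
\item\label{S2} If $\rho\preceq\nu$, then $K_{\tau\nu}\le K_{\tau\rho}$ for all $\tau$. In other words, $M^\nu$ embeds into $M^\rho$.
\item\label{S3} (Gale--Ryser) If $\rho\preceq\nu$, there is a matrix of zeros and ones with row sums $\nu'$ and column sums $\rho$.
\end{enumerate}

\begin{lemma}\label{lem:Kronecker}
There is $\bk$ of type $\nu'$ with $c^\lambda_\bk c^\mu_\bk>0$ if and only if $S^\lambda\otimes S^{\mu'}$ has a constituent $S^\rho$ with $\rho\preceq\nu$.
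\end{lemma}
\begin{proof}
The sum of $c^\lambda_\bk c^\mu_\bk$ over all $\bk$ of type $\nu'$ is the dimension of the space of $\sS_{\nu'}$-invariants in $S^\lambda\otimes S^\mu$. Since $S^{\mu'}\simeq S^\mu\otimes\sgn$, it is also the dimension of the space of $\sS_{\nu'}$-alternating vectors in $S^\lambda\otimes S^{\mu'}$. Now apply~\ref{S1}.
\end{proof}

\subsection{Horn's inequalities}

We use the notation $\lambda[\gamma]$ from~\eqref{eq:Er-monomial}.

\begin{theorem}[Klyachko~\cite{Kly}, Knutson--Tao~\cite{KT}; see~\cite{Ful}]\label{thm:Horn}
Let $|\lambda|=|\alpha|+|\beta|$. Suppose that
\[
\lambda[\gamma]\le\alpha[\xi]+\beta[\zeta]
\]
for every $r\ge1$ and all partitions $\xi,\zeta,\gamma$ with at most $r$ parts such that $c^\gamma_{\xi\zeta}>0$. Then $c^\lambda_{\alpha\beta}>0$.
\end{theorem}

\subsection{A specialization of Macdonald polynomials}

Let $h(s)$ be the hook length of a cell $s$. In terms of the modified polynomials, Macdonald's identity $P_\lambda(X;q,q)=s_\lambda$~\cite[Chapter~VI]{Mac} reads
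\[
\widetilde H_\lambda(X;q,q^{-1})=u_\lambda\,s_\lambda\Big[\frac X{1-q}\Big],\qquad u_\lambda:=q^{-n(\lambda)}\prod_{s\in\lambda}\big(1-q^{h(s)}\big).
\]
The substitution $X\mapsto X/(1-q)$ divides the power sum $p_\tau$ by $\prod_i(1-q^{\tau_i})$. This product equals $\det(1-qw)$ on $\C^N$ for a permutation $w$ of cycle type $\tau$. So by Theorem~\ref{thm:Haiman} the bigraded trace satisfies
\begin{equation}\label{eq:trace}
\operatorname{tr}\big(w,\,A/J_\lambda\big)\Big|_{t=q^{-1}}=\frac{u_\lambda\,\chi^\lambda(w)}{\det(1-qw)},
\end{equation}
where $\chi^\lambda$ is the character of $S^\lambda$.

\end{document}
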